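\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{{\bf F}}
\newcommand{\wei}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp weighted gradient estimates under a density condition]{Sharp weighted-$W^{1,p}$ estimates for degenerate elliptic equations under a density condition on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

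\begin{document}

\begin{abstract}
Global weighted $L^p$-estimates are proved for the gradient of solutions of linear degenerate elliptic Dirichlet problems. The coefficient matrix has small mean oscillation on a family of ellipsoids adapted to it, and its eigenvalues need not be comparable. No flatness of the boundary is required. We assume only that, on average over the scales, the domain fills at most a fraction $\Theta\in[\frac12,1)$ of the ellipsoids centered on its boundary. The estimates then hold for $2\Theta\le p\le 2\Theta/(2\Theta-1)$. This range is exact in every dimension, already for the Laplacian. For $\Theta=\frac12$ every $1<p<\infty$ is allowed, and the admissible oscillation has the optimal order in $p$. A counterexample shows that the ellipsoids cannot be replaced by balls. The results contain the global estimates of Cao, Mengesha and Phan, and the linear estimates of Balci, Byun, Diening and Lee.
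\end{abstract}

\maketitle

\section{Introduction}

We study $L^p$-bounds for the gradient of weak solutions of the Dirichlet problem
\begin{equation}\label{eq}
\dv[\A(x)\nabla u]=\dv[\F]\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, and $\A:\R^n\to\R^{n\times n}$ is measurable, symmetric and positive definite almost everywhere. Cao, Mengesha and Phan \cite{CMP} considered coefficients with
\begin{equation}\label{ellip}
\Lambda\mu(x)|\xi|^2\le \A(x)\xi\cdot\xi\le\Lambda^{-1}\mu(x)|\xi|^2
\end{equation}
for a Muckenhoupt weight $\mu\in A_2\cap A_p$. They proved that $\|\nabla u\|_{L^p(\Omega,\mu)}\le C\|\F/\mu\|_{L^p(\Omega,\mu)}$ when a weighted mean oscillation of $\A$ and the Reifenberg flatness constant of $\Omega$ lie below a threshold, which comes from a compactness argument. We remove both the condition \eqref{ellip} and the flatness of the boundary. With $\M=\A^{1/2}$, our main result is the estimate
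\begin{equation}\label{est}
\|\omega\M\nabla u\|_{L^p(\Omega)}\le C\,\|\omega\M^{-1}\F\|_{L^p(\Omega)} .
\end{equation}
It holds when $\A$ and the scalar weight $\omega$ have small mean oscillation on ellipsoids adapted to $\A$, when $\Omega$ occupies on average at most a fraction $\Theta$ of such ellipsoids centered on $\partial\Omega$, and when
\[
2\Theta\le p\le\frac{2\Theta}{2\Theta-1}.
\]
For each $p$ outside this interval we construct a domain of the same class on which \eqref{est} fails for the Laplacian.

For uniformly elliptic equations, Meyers \cite{Me} showed that measurable coefficients give \eqref{est} only for $p$ near $2$. All exponents are reached for VMO coefficients in smooth domains \cite{DF}, and for coefficients with small BMO norm in Reifenberg flat domains \cite{BW} or quasiconvex domains \cite{JLW}. Lipschitz domains allow a restricted range \cite{JK,Sh}. In the results that cover all $p$, the domain is close at every small scale to a half-space or to a convex set.

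The theory of equations satisfying \eqref{ellip} with $\mu\in A_2$ goes back to Fabes, Kenig and Serapioni \cite{FKS}; see \cite{SU} for the failure of gradient estimates beyond $A_2$. After \cite{CMP}, Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} proved interior estimates when the BMO norm of $\log\A$ is at most $c/\max\{p,p'\}$, and showed that this order is optimal. The closest result to ours is that of Balci, Byun, Diening and Lee \cite{BBDL}. It gives global estimates under the same condition, in domains whose Lipschitz constant is at most $c/\max\{p,p'\}$. The log-BMO condition has since been used for nonlinear problems in Reifenberg flat domains \cite{TBN} and for measure data \cite{BLY}. All of these gradient estimates assume that the eigenvalues of $\A$ are comparable. To our knowledge, an estimate for all $p$ under a pure volume condition on $\Omega$, and the exact range above, are new even when $\A$ is the identity.

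The proof reduces \eqref{est} to a reverse H\"older inequality for solutions of the homogeneous equation, following Caffarelli and Peral \cite{CP} and Shen \cite{Sh}, with the level sets treated as in \cite{AM}. In the interior we use an excess decay with an error linear in the oscillation, as in \cite{BDGP}. We deduce from it that the logarithm of the maximal function of the gradient has small mean oscillation, an argument in the spirit of \cite{CR,Be}. At the boundary we do not compare with a half-space. We use instead the Friedland--Hayman inequality \cite{FH}, in the manner of Alt, Caffarelli and Friedman \cite{ACF}; that method was applied to boundary decay in Reifenberg flat domains in \cite{LMS}. It gives the decay exponent $\alpha=2(1-\Theta)$, up to a small error. Truncating the solution then bounds the energy in a boundary layer, and this converts the decay into integrability up to the exponent $1+1/(1-\alpha)=2\Theta/(2\Theta-1)$. A strict form of the Friedland--Hayman inequality gives the endpoints. Families of ellipsoids such as ours are familiar from \cite{CG,DDP}.

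Section \ref{S2} contains the statements, examples and counterexamples. Section \ref{S3} develops the geometry of the ellipsoids and the weighted inequalities. The interior estimates are proved in Section \ref{S4}, and the boundary and global estimates in Section \ref{S5}. The Appendix shows that the range is exact.

\section{Statements of main results and Examples}\label{S2}

\subsection{Main results}
We write $p'=p/(p-1)$, $p^*=\max\{p,p'\}$, and
\[
\wei f_U=\fint_U f\,dx,\qquad \wei f_{q,U}=\Big(\fint_U|f|^q\,dx\Big)^{1/q}.
\]
For positive definite matrices $P,Q$ we put
\[
\hat P=(\det P)^{-1/n}P,\qquad d(P,Q)=\sup_{\xi\ne0}\Big|\log\frac{P\xi\cdot\xi}{Q\xi\cdot\xi}\Big| .
\]
The function $d$ is a metric, and it is invariant under $P\mapsto TPT^t$ for invertible $T$.

\begin{definition}\label{gauge}
A \emph{$(\delta,R)$-gauge} for $\A$ is a family of positive definite matrices $A_{x,r}$, $x\in\overline\Omega$, $0<r\le R$, Borel in $r$, such that the ellipsoids $E_r(x)=x+r\hat A_{x,r}^{1/2}B_1$ satisfy
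\begin{gather}
\fint_{E_r(x)}\min\{1,d(\A(y),A_{x,r})\}\,dy\le\delta,\label{g1}\\
d(A_{x,r},A_{y,s})\le\delta\quad\text{if } r/2\le s\le r\text{ and }E_r(x)\cap E_s(y)\neq\emptyset.\label{g2}
\end{gather}
A measurable weight $\omega>0$ is \emph{admissible} if for each of these ellipsoids $E$ there is $\omega_E>0$ with $\fint_E\min\{1,|\log(\omega/\omega_E)|\}\le\delta$.
\end{definition}

Note that $|E_r(x)|=|B_r|$, and that $\omega=(\det\A)^{t/n}$ is admissible for $|t|\le1$. We measure the size of $\Omega$ by $V=R^{-n}|\bigcup_{x\in\overline\Omega}E_R(x)|$, which is finite by \eqref{g2} and compactness.

\begin{definition}
Given a gauge, we call $\Omega$ a \emph{$(\Theta,K)$-domain} if
\begin{equation}\label{dens}
\int_\rho^r\frac{|\Omega\cap E_s(z)|}{|E_s(z)|}\,\frac{ds}s\le\Theta\log\frac r\rho+K\qquad\text{for all }z\in\partial\Omega,\ 0<\rho<r\le R.
\end{equation}
\end{definition}

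In particular \eqref{dens} holds with $K=0$ if $|\Omega\cap E_s(z)|\le\Theta|E_s(z)|$ for all $z\in\partial\Omega$ and $s\le R$.

Let $W^{1,p}_0(\Omega,\omega\M)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\omega\M\nabla u\|_{L^p(\Omega)}$; Lemma \ref{HW} describes it concretely. An element $u$ of this space is a \emph{weak solution} of \eqref{eq} if $\int_\Omega\A\nabla u\cdot\nabla\varphi=\int_\Omega\F\cdot\nabla\varphi$ for all $\varphi\in C_0^\infty(\Omega)$.

\begin{theorem}\label{main}
Let $\frac12\le\Theta<1$ and $K\ge0$, and let $1<p<\infty$ satisfy $\min\{p,p'\}\ge2\Theta$. There is $\delta=\delta(n,p,\Theta,K)>0$ with the following property. Suppose that $\A$ has a $(\delta,R)$-gauge for which $\Omega$ is a $(\Theta,K)$-domain and $\omega$ is admissible. Then for every $\F$ with $\omega\M^{-1}\F\in L^p(\Omega)$, problem \eqref{eq} has a unique weak solution $u\in W_0^{1,p}(\Omega,\omega\M)$, and \eqref{est} holds with $C=C(n,p,\Theta,K,V)$.

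If $\min\{p,p'\}>2\Theta$, one can take
\[
\delta=c\,\big(\min\{p,p'\}-2\Theta\big),
\]
where $c>0$ depends only on $n$, $K$ and an upper bound $\Theta_0<1$ for $\Theta$.
\end{theorem}

No other exponent can be added. For $\A=I$ we use the gauge $A_{x,r}=I$, whose ellipsoids are balls.

\begin{theorem}\label{sharp}
Let $n\ge2$, $\frac12<\Theta<1$ and $\min\{p,p'\}<2\Theta$. For some $K$ there is a $(\Theta,K)$-domain in $\R^n$ on which the conclusion of Theorem \ref{main} fails for $\A=I$ and $\omega=1$. If $p>2$, there is a bounded $\F$ whose solution $u\in W_0^{1,2}(\Omega)$ has $\nabla u\notin L^p(\Omega)$.
\end{theorem}

When the eigenvalues are comparable, Theorem \ref{main} gives a statement in terms of balls.

\begin{corollary}\label{cor}
There is $c=c(n,\Lambda)>0$ with the following property. Let $1<p<\infty$, $\eps=c/p^*$, $R_0>0$, and let \eqref{ellip} hold with a locally integrable $\mu>0$. Assume that
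\begin{itemize}
\item[(i)] one of the inequalities
\[
\fint_B|\A-\wei\A_B|\le\eps\wei\mu_B,\qquad \fint_B|\log\A-\wei{\log\A}_B|\le\eps
\]
holds for all balls $B$ with center in $\Omega$ and radius less than $R_0$;
\item[(ii)] for all $z\in\partial\Omega$ and $r<R_0$ there is a unit vector $\nu$ with $\Omega\cap B_r(z)\subset\{y:(y-z)\cdot\nu>-\eps r\}$.
\end{itemize}
Then for $0\le t\le1$ and $\mu^{t-1}\F\in L^p(\Omega)$, problem \eqref{eq} has a unique weak solution in $W_0^{1,p}(\Omega,\mu^tI)$, and
\[
\|\mu^t\nabla u\|_{L^p(\Omega)}\le C\big(n,p,\Lambda,\operatorname{diam}\Omega/R_0\big)\,\|\mu^{t-1}\F\|_{L^p(\Omega)} .
\]
\end{corollary}

\begin{remark}
(i) By the Cauchy--Schwarz inequality, the hypothesis $\int_B|\A-\wei\A_B|^2\mu^{-1}\le\eps^2\mu(B)$ of \cite{CMP} implies the first inequality in (i). Condition (ii) is one half of Reifenberg flatness. So $t=1/p$ gives the global theorem of \cite{CMP}, with an explicit threshold and with no Muckenhoupt hypothesis. The choice $t=1/2$ extends the linear theorem of \cite{BBDL} from Lipschitz domains to all domains satisfying (ii).

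(ii) The hypotheses and the constants of Theorem \ref{main} are invariant under affine maps. No bound on $|\A|\,|\A^{-1}|$ enters.

(iii) The domains in Theorem \ref{sharp} need $K>0$. We do not determine the best upper exponent in the smaller class $K=0$. For the Laplacian it lies between $2\Theta/(2\Theta-1)$ and twice that number, because a plane sector of angle $2\pi\Theta$ requires $p<4\Theta/(2\Theta-1)$. Special classes, such as Lipschitz domains, can also allow more than their density alone gives.
\end{remark}

\subsection{Counterexamples and examples}\label{S22}\ \\
{\bf (i) The order of $\delta$.} For $\Theta=\frac12$ the threshold in Theorem \ref{main} is of order $1/p^*$. Meyers' example \cite{Me} shows that this is optimal. The matrix $\A=I+\eps|x|^{-2}x\otimes x$ has the $(\eps,R)$-gauge $A_{x,r}=I$. The function $x_1|x|^{-\lambda}$ solves the homogeneous equation when $(1+\eps)(1-\lambda)(n-1-\lambda)=n-1$, so that $\lambda\approx\eps$. Its gradient is not in $L^p$ near the origin for $p\ge n/\lambda$.

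\medskip\noindent
{\bf (ii) Balls do not suffice without \eqref{ellip}.} \emph{For every $\Omega$ and $\eps>0$ there is a diagonal $\A\le I$ with $\|\log\A\|_{\rm BMO(\R^n)}\le\eps$ such that the conclusion of Theorem \ref{main}, with $\omega=1$, fails for every $p\ne2$.}

Write $x=(x_1,x')$. For $0<\eta<1/4$ and $0<\eps<1$ put $\tau=\eta^{1+1/\eps}$, $L=2\tau^{-2/\eps}$, $D(x)=\max\{(|x_1|-\eta)_+,|x'|\}$, and
\[
a=\min\{1,\max\{\eta,(D/\eta)^\eps\}\},\qquad b=\min\{1,\max\{\tau^2,(|x|/L)^\eps\}\}.
\]
On a ball of radius $r$, either $D$ varies by a factor of at most $2$, or $|x'|\le D\le4r$. Hence $\|\log D\|_{\rm BMO}\le C(n)$. So $\A=\operatorname{diag}(a,b,\dots,b)$ satisfies $\|\log\A\|_{\rm BMO}\le C(n)\eps$, and $\A=I$ outside $B_L$.

On $Q=\{|x_1|<1,\ |x'|<\tau\}$ we have $b=\tau^2$, and $a=a(x_1)\ge\eta$ equals $\eta$ for $|x_1|\le\eta$ and $1$ for $|x_1|\ge2\eta$. Fix $\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Fix a nonzero $\psi\in C_0^\infty(\{|x'|<1\})$ and let $\psi_2=\partial_{x_2}\psi$. Put
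\[
u=\chi(x_1)\,\psi_2(x'/\tau)\int_0^{x_1}\frac{dt}{a(t)},\qquad
\F=\A\nabla u-\big(\chi(x_1)\psi_2(x'/\tau),\,-\tau\chi'(x_1)\psi(x'/\tau),\,0,\dots,0\big).
\]
The subtracted field is divergence free, so $\dv[\A\nabla u]=\dv[\F]$. Since $\int_{-1}^1a^{-1}\le6$, we have $|\M^{-1}\F|\le C\chi_Q$. On the other hand $|\M\nabla u|\ge\eta^{-1/2}|\psi_2(x'/\tau)|$ for $|x_1|<\eta$. Therefore $\|\M\nabla u\|_p\ge c\,\eta^{1/p-1/2}\|\M^{-1}\F\|_p$.

Now place rescaled copies of this construction, with parameters $\eps_k=c(n)2^{-k}\eps$ and $\eta_k\to0$, in disjoint, sufficiently small balls of $\Omega$. This proves the claim for $p>2$. The case $p<2$ follows by duality, since $\M^{-1}\F\mapsto\M\nabla u$ is an orthogonal projection in $L^2$.

\medskip\noindent
{\bf (iii) Coefficients with incomparable eigenvalues.} Let $\A=\operatorname{diag}(1,|x_1|^\eps,\dots,|x_1|^\eps)$ with $0<\eps<1$. Define $\ell=\ell(x,r)>0$ by $\ell(|x_1|+\ell)^{\eps(n-1)/2n}=r$, and obtain $A_{x,r}$ from $\A(x)$ by replacing $|x_1|$ with $|x_1|+\ell$. Then $\ell$ is the first semi-axis of $E_r(x)$, and \eqref{g1} holds with $\delta=C\eps$. For two ellipsoids as in \eqref{g2} the numbers $\ell$, and hence the numbers $|x_1|+\ell$, are comparable. So this is a $(C\eps,R)$-gauge. A convex domain is a $(\frac12,0)$-domain for every gauge. Thus \eqref{est} holds in every bounded convex domain when $\eps\le c(n)/p^*$.

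\medskip\noindent
{\bf (iv) Domains that are not flat.} Let $\Omega$ be the part in $B_1$ of the cone over a smooth subdomain of the sphere with at most half of the total measure. At $z\in\partial\Omega\setminus\{0\}$ the density of $\Omega$ in $B_s(z)$ is at most $\frac12+C\min\{s/|z|,|z|/s\}$, and at the vertex it is at most $\frac12$. So $\Omega$ is a $(\frac12,K)$-domain for balls. For $n\ge3$ it may be saddle shaped, and far from every convex set at all scales near the vertex.

\section{Preliminaries on ellipsoids and weighted inequalities}\label{S3}

In Sections \ref{S3}--\ref{S5} we fix a $(\delta,R)$-gauge, a $(\Theta,K)$-domain and an admissible weight. By a dilation we take $R=1$. Put
\[
\kappa=2^{-n-1}(1-\Theta)\,e^{-n(2K+1)/(1-\Theta)} .
\]
Constants $c,C,C_0,C_1,\dots$ depend only on $n$ and a lower bound for $\kappa$. The number $\delta$ is positive and smaller than such a constant. Constants $C_*$ may also depend on $\Theta$, $K$, $\delta$ and the exponents.

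For $E=E_r(x)$ we write $A_E=A_{x,r}$ and $\lambda E=E_{\lambda r}(x)$, which need not be a dilate of $E$. We put $\tau_E=r(\det A_E)^{-1/2n}$, so that $E=x+\tau_EA_E^{1/2}B_1$. A \emph{cell} is an ellipsoid of the gauge with radius $r=2^{-k}$, $k\ge2$.

\begin{lemma}\label{geom}
Suppose that $E=E_r(x)$ meets $E'=E_s(y)$ and $s\le r$. Then $d(A_{E'},A_E)\le\delta(1+\log_2(r/s))$ and
\[
e^{-\delta}(s/r)^{1+2\delta}(E-x)\subset E'-y\subset e^\delta(s/r)^{1-2\delta}(E-x).
\]
In particular $E_s(x)\subset E$ if $s\le r/2$, and $E'\subset4E$ if $r\le1/4$.
\end{lemma}

\begin{proof}
Since $d(\hat P,\hat Q)\le2d(P,Q)$, the displayed inclusions follow from the bound on $d$. For $s\ge r/2$ that bound is \eqref{g2}, and it shows that $G\subset2G$ for every ellipsoid $G$ of radius at most $1/2$. In general choose $k$ with $r/2<2^ks\le r$. Then $2^kE'$ meets $E$, and we apply \eqref{g2} $k+1$ times. Finally, for $\delta\le1/10$,
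\[
E'-x\subset(1+2e^\delta)(E-x)\subset4e^{-2\delta}(E-x)\subset4E-x.\qedhere
\]
\end{proof}

The usual consequences follow. Selecting by decreasing radius, we obtain Vitali's lemma: every family of cells has a disjoint subfamily $\{E_i\}$ such that the $4E_i$ cover its union. So the maximal operator $Mf(y)=\sup_{E\ni y}\wei f_{1,E}$, taken over cells, is of weak type $(1,1)$. Finitely many cells cover $\overline\Omega$, so the diameters of cells tend to zero uniformly with the radius. Hence Lebesgue's differentiation theorem holds along cells. Any $S\subset\overline\Omega$ has a \emph{standard cover} of given small radius, consisting of finitely many cells $E_i$ centered in $S$ with the $\frac14E_i$ disjoint. For fixed $\lambda$, the $\lambda E_i$ then have bounded overlap.

Apply \eqref{dens} on the interval $[\rho,r/2]$ with $\log(r/2\rho)=(2K+1)/(1-\Theta)$. For some $s$ in this interval, the complement of $\Omega$ fills at least the fraction $(1-\Theta)/2$ of $E_s(z)\subset E_r(z)$. Thus
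\begin{equation}\label{kappa}
|E_r(z)\setminus\Omega|\ge\kappa|E_r(z)|\qquad(z\in\partial\Omega,\ 0<r\le1).
\end{equation}

To \emph{normalize} $E=E_r(x)$ means to put $S=\tau_EA_E^{1/2}$ and to replace $u$ and $\A$ by $\tau_E^{-1}u(x+Sy)$ and $\tau_E^2S^{-1}\A(x+Sy)S^{-1}$. The gauge is transformed in the same way, and radii are divided by $r$. Then $E=B_1$, $A_E=I$ and $\tau_E=1$. The hypotheses and the function $|\M\nabla u|$ are preserved.

Next we need a version of the John--Nirenberg inequality for truncated oscillations; compare \cite{St}.

\begin{lemma}\label{JN}
Let $U\subset\overline\Omega$ be measurable, let $r_1$ be the radius of a cell, and let $0<\gamma\le c$. Let $h$ be a measurable function. Suppose that for each ellipsoid $E$ of the gauge with center in $U$ and dyadic radius at most $4r_1$ there is a number $h_E$ with $\fint_E\min\{1,|h-h_E|\}\le\gamma$. Then those of radius at most $r_1$ satisfy
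\[
|\{y\in E\cap U:|h(y)-h_E|>\lambda\}|\le Ce^{-c\lambda/\gamma}|E|\qquad(\lambda>0).
\]
\end{lemma}

\begin{proof}
Let $f(\lambda)$ be the supremum over these $E$ of the left side divided by $|E|$. Put $C_0=1+4^n$. The hypothesis gives $|h_{E'}-h_{E''}|\le C_0\gamma$ whenever $E'\subset E''$ and $|E''|\le4^n|E'|$. Let $L\ge3C_0$ be a constant to be chosen, and assume $L\gamma\le1$.

Fix $E$ of radius $r\le r_1$, and $\lambda\ge\gamma$. For almost every $y\in U$ we have $\limsup_{\rho\to0}|h_{E_\rho(y)}-h(y)|\le\gamma$. So for almost every $y\in E\cap U$ with $|h(y)-h_E|>\lambda+L\gamma$, there is a largest cell $E_y$ centered at $y$, of radius at most $r$, with $|h_{E_y}-h_E|>L\gamma$. It lies in $4E$. Its radius is at most $r/4$, because $L\ge3C_0$. By maximality, $|h_{4E_y}-h_E|\le L\gamma$. Moreover
\[
\fint_{E_y}\min\{1,|h-h_{4E}|\}\ge(L-C_0-1)\gamma .
\]
A Vitali subfamily $\{E_i\}$ therefore has $\sum|4E_i|\le16^n|E|/(L-C_0-1)\le\frac12|E|$, if $L$ is large. On $4E_i$, the inequality $|h-h_E|>\lambda+L\gamma$ implies $|h-h_{4E_i}|>\lambda$. Hence $f(\lambda+L\gamma)\le\frac12f(\lambda)$, and we iterate.
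\end{proof}

We apply the lemma with $U=\overline\Omega$ to $\log\omega$, and to $d(\A,P)$ for constant matrices $P$. For every cell $E$ and $1\le q\le c/\delta$, this gives
\begin{equation}\label{int}
\big\langle(e^{d(\A,A_E)}-1)\chi_\Omega\big\rangle_{q,E}\le Cq\delta,\qquad
\big\langle(\omega/\omega_E)^{\pm1}\chi_\Omega\big\rangle_{q,E}\le C .
\end{equation}
In particular $\A^{\pm1}$ and $\omega^{\pm1}$ belong to $L^q(\Omega)$.

Fix exponents $\frac{2n}{n+2}<\sigma_0<\sigma_1<\sigma_2<2$ depending only on $n$. Write $\bar t=nt/(n-t)$, so that $\bar\sigma_0>2$. Let $u\in W^{1,1}(\R^n)$ vanish a.e.\ outside $\Omega$, and let $t\in\{1,\sigma_0\}$. The Sobolev--Poincar\'e inequality on the unit ball gives
\begin{equation}\label{SP}
\begin{aligned}
\wei{u-\wei u_E}_{\bar t,E}&\le C\tau_E\wei{A_E^{1/2}\nabla u}_{t,E},\\
\wei{u}_{\bar t,4E}&\le C\tau_E\wei{A_E^{1/2}\nabla u}_{t,4E}\qquad\text{if }E\not\subset\Omega .
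\end{aligned}
\end{equation}
Indeed, in the second case $E$ contains a point of $\partial\Omega$, so $|4E\setminus\Omega|\ge\kappa|E|$ by \eqref{kappa}. By \eqref{int} and H\"older's inequality,
\begin{equation}\label{Hol}
\wei{A_E^{1/2}\nabla u}_{\sigma_0,E}\le C\wei{\M\nabla u}_{\sigma_1,E}.
\end{equation}

\begin{lemma}\label{HW}
If $p^*\delta\le c$, then $W_0^{1,p}(\Omega,\omega\M)$ is the space of all $u\in W^{1,1}(\R^n)$ that vanish a.e.\ outside $\Omega$ and have $\omega\M\nabla u\in L^p(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{int}, the latter space is a reflexive Banach space that contains $C_0^\infty(\Omega)$ and embeds in $W^{1,1}(\R^n)$. Let $u$ belong to it. Take a standard cover $\{E_i\}$ of $\overline\Omega$ of radius $r$. Choose nonnegative $\chi_i\in C_0^\infty(2E_i)$, equal to $1$ on $E_i$, with $|A_{E_i}^{1/2}\nabla\chi_i|\le C/\tau_{E_i}$. Let $k_i=\wei u_{2E_i}$ if $2E_i\subset\Omega$, and $k_i=0$ otherwise. Then $u_r=\sum k_i\chi_i/\sum\chi_i$ belongs to $C_0^\infty(\Omega)$. By \eqref{SP},
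\[
\|u-u_r\|_{L^1(\Omega)}\le C\max_i\operatorname{diam}(E_i)\,\|\nabla u\|_{L^1}\to0\qquad(r\to0).
\]
If $2E_j$ meets $E_i$, then \eqref{SP} also gives $|k_j-k_i|\le C\tau_{E_i}\wei{A_{E_i}^{1/2}\nabla u}_{1,32E_i}$. Hence
\[
|A_{E_i}^{1/2}\nabla u_r|\le C\wei{A_{E_i}^{1/2}\nabla u}_{1,32E_i}\quad\text{on }E_i\cap\Omega.
\]
H\"older's inequality and \eqref{int} yield $\int_{E_i\cap\Omega}|\omega\M\nabla u_r|^p\le C_*\int_{32E_i}|\omega\M\nabla u|^p$. Summing over $i$, we see that $u_r$ is bounded. So it converges weakly to $u$, and Mazur's lemma completes the proof.
\end{proof}

\section{Interior $W^{1,p}$-regularity theory}\label{S4}

\subsection{Interior estimate setup}
Let $H=W_0^{1,2}(\Omega,\M)$. Its elements and their gradients are extended by zero. By Lemma \ref{HW} and \eqref{SP}, the space $H$ is stable under truncation and under multiplication by Lipschitz functions. We call $v\in H$ a \emph{solution in} an open set $U\subset\R^n$ if $\int\A\nabla v\cdot\nabla\varphi=0$ for all $\varphi\in H$ with compact support in $U$. For such $v$ we write $g=\M\nabla v$ and
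\[
\Phi(E)=\wei g_{2,E},\qquad e(E)=\min_{\xi\in\R^n}\wei{g-\M\xi}_{2,E},\qquad \osc(E)=\big\langle|g|-\Phi(E)\big\rangle_{2,E}.
\]
The last two quantities are used only when $E\subset\Omega$.

\subsection{Interior gradient approximation estimates}

\begin{lemma}\label{excess}
There is a dyadic number $\vartheta=\vartheta(n)\le1/8$ such that, if $v$ is a solution in a cell $E\subset\Omega$, then
\[
e(\vartheta E)\le\tfrac12e(E)+C\delta\Phi(E),\qquad \osc(E)\le2e(E)+C\delta\Phi(E).
\]
\end{lemma}

\begin{proof}
Normalize $E$, write $e=e(E)$ and $\Phi=\Phi(E)$, and let $\xi$ attain the minimum. Then $\M\xi$ is an orthogonal projection of $g$ in $L^2(E)$. Hence $e\le\Phi$ and, by \eqref{int}, $|\xi|\le C\wei{\M\xi}_{2,E}\le C\Phi$. It follows that $\wei{|g|-|\xi|}_{2,E}\le e+C\delta\Phi$. The same bound then holds for $|\Phi-|\xi||$, which proves the second inequality.

We have $\Delta v=\dv[(\M^{-1}-\M)g]$ in $B_1$, and $\|(\M^{-1}-\M)g\|_{L^{\sigma_0}(B_1)}\le C\delta\Phi$ by \eqref{int}. The Calder\'on--Zygmund estimate for the Laplacian on a ball gives $v=h+w$, with $h$ harmonic and $\|w\|_{W^{1,\sigma_0}(B_1)}\le C\delta\Phi$. Consequently $\|\nabla h-\xi\|_{L^{\sigma_0}(B_1)}\le C(e+\delta\Phi)$. Let $\ell$ be the first order Taylor polynomial of $h$ at $0$. Then $|\nabla\ell|\le C\Phi$ and
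\[
\wei{v-\ell}_{\bar\sigma_0,B_{4\vartheta}}\le C\vartheta^2e+C(\vartheta)\delta\Phi .
\]
Now $\dv[\A\nabla(v-\ell)]=\dv[(I-\A)\nabla\ell]$. Testing with $(v-\ell)\chi^2$ for a cut-off function $\chi$, we obtain
\[
\wei{\M\nabla(v-\ell)}_{2,B_{2\vartheta}}\le\frac C\vartheta\big\langle|\M|(v-\ell)\big\rangle_{2,B_{4\vartheta}}+C|\nabla\ell|\,\wei{\M-\M^{-1}}_{2,B_{4\vartheta}} .
\]
Let $1/q=1/2-1/\bar\sigma_0$. If $\delta$ is small in terms of $\vartheta$, then $\vartheta E\subset B_{2\vartheta}$ and $\wei{\M}_{q,B_{4\vartheta}}\le2$. Therefore $e(\vartheta E)\le C\vartheta e+C(\vartheta)\delta\Phi$, and we fix $\vartheta$ with $C\vartheta\le\frac12$.
\end{proof}

\subsection{Proof of the interior $W^{1,p}$-regularity estimate}

\begin{proposition}\label{interior}
Let $v$ be a solution in a cell $64E_0\subset\Omega$. Then $\wei g_{q,E_0}\le C\delta^{-1}\Phi(64E_0)$ for $1\le q\le c/\delta$.
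\end{proposition}

\begin{proof}
Let $r_0$ be the radius of $E_0$. We may assume that $\lambda_0=\delta^{-1}\Phi(64E_0)$ is positive. Let $\mathcal F$ be the family of cells centered in $E_0$ with radius at most $4r_0$, and put
\[
\mathcal M(y)=\max\Big\{\lambda_0,\ \sup_{y\in E\in\mathcal F}\Phi(E)\Big\}.
\]
We show that $\log\mathcal M$ has mean oscillation at most $C\delta$.

Every cell $G$ centered in $E_0$ with radius at most $16r_0$ lies in $64E_0$. If its radius is at least $\vartheta r_0$, then $e(G)\le\Phi(G)\le C\delta\lambda_0\le\lambda_0$. Hence $\Phi(G)\le\inf_G\mathcal M$ for all these cells. Iterating Lemma \ref{excess} along the cells $\vartheta^{-k}G$, we get
\begin{equation}\label{osc}
\osc(G)\le C\delta\inf_G\mathcal M .
\end{equation}

Fix $E\in\mathcal F$, and let $N=\inf_E\mathcal M$. Suppose that $y\in E\cap E'$ with $E'\in\mathcal F$. If the radius of $E'$ is at least that of $E$, then $E\subset4E'$, and \eqref{osc} gives
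\[
\Phi(E')\le\Phi(4E')+C\osc(4E')\le(1+C\delta)N .
\]
Otherwise $E'\subset4E$, and $\Phi(E')\le\Phi(4E)+\wei{f}_{2,E'}$ with $f=(|g|-\Phi(4E))\chi_{4E}$. Thus
\[
N\le\mathcal M\le(1+C\delta)N+(Mf^2)^{1/2}\quad\text{on }E.
\]
The weak type inequality and \eqref{osc} give $\fint_E(Mf^2)^{1/2}\le C\osc(4E)\le C\delta N$. So $\fint_E|\log\mathcal M-\log N|\le C\delta$.

Lemma \ref{JN}, with $U=E_0$, now gives $\wei{\mathcal M}_{q,E_0}\le C\inf_{E_0}\mathcal M$ for $q\le c/\delta$. By the weak type inequality, $\inf_{E_0}\mathcal M\le C\lambda_0$. Finally, $|g|\le\mathcal M$ a.e.\ in $E_0$.
\end{proof}

\section{Global $W^{1,p}$-regularity theory}\label{S5}

\subsection{Boundary weighted Caccioppoli estimate}
From now on, cells may meet the complement of $\Omega$. Suppose that $8E$ is a cell and $v$ is a solution in $2E$. Put $k=\wei v_{2E}$ if $2E\subset\Omega$, and $k=0$ otherwise. Normalize $2E$ and test with $(v-k)\chi^2$. This gives $\Phi(E)\le C\wei{|\M|(v-k)}_{2,2E}$. By \eqref{int}, \eqref{SP} and \eqref{Hol},
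\begin{equation}\label{wRH}
\Phi(E)\le C_0\wei g_{\sigma_1,8E}.
\end{equation}
Gehring's lemma \cite{Ge} improves this inequality. We include a proof, since our cells are not balls.

\begin{lemma}\label{Gehring}
There is $\eps_0=\eps_0(n,\kappa)\in(0,\bar\sigma_0-2]$ such that $\wei g_{2+\eps_0,E}\le C\Phi(4E)$ whenever $v$ is a solution in a cell $4E$.
\end{lemma}

\begin{proof}
Let $f(\lambda)\le4^n$ be the supremum of $\fint_E|g|^2\chi_{\{|g|>\lambda\}}$ over all such pairs $(v,E)$ with $\Phi(4E)\le1$. Fix a pair, let $r$ be the radius of $E$, and let $t\ge t_0=512^{n/2}$. For almost every $y\in E$ with $|g(y)|>t$, there is a largest cell $E_y$ centered at $y$, of radius at most $r$, with $\Phi(E_y)>t$. Since $E_y\subset4E$, its radius is less than $r/128$. So $128E_y\subset4E$ and $\Phi(128E_y)\le t$. By \eqref{wRH},
\[
|8E_y|\le Ct^{-\sigma_1}\int_{8E_y\cap\{|g|>t/2C_0\}}|g|^{\sigma_1}.
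\]
Choose a Vitali subfamily $\{8E_i\}$, and apply the definition of $f$ to the pairs $(v/t,32E_i)$. For $\lambda\ge1$,
\[
\int_{E\cap\{|g|>t\lambda\}}|g|^2\le f(\lambda)\,t^2\sum_i|32E_i|\le f(\lambda)\cdot Ct^{2-\sigma_1}\int_{4E\cap\{|g|>t/2C_0\}}|g|^{\sigma_1}.
\]
The integral of the last factor against $dt/t$ over $(0,\infty)$ is at most $C\int_{4E}|g|^2\le C|E|$. So this factor is at most $\frac12|E|$ for some $t\in[t_0,t_1]$, where $t_1=t_1(n,\kappa)$. Hence $f(t_1\lambda)\le\frac12f(\lambda)$. Thus $f$ decays like a power of $\lambda$, and the lemma follows.
\end{proof}

\subsection{Boundary decay estimates}
For $m\ge3$ and $0<S<1$, define $\beta_m(S)>0$ by requiring that $\beta_m(\beta_m+m-2)$ be the first Dirichlet eigenvalue of a cap of relative measure $S$ in $\mathbb S^{m-1}$. The function $\beta_m$ is continuous. We use two classical facts.
\begin{itemize}
\item[(FK)] If $W\in W^{1,2}(\mathbb S^{m-1})$ vanishes outside a set of relative measure $S$, then $\int|\nabla W|^2\ge\beta_m(S)(\beta_m(S)+m-2)\int W^2$ \cite{Sp}. An open set of relative measure $S$ has the same first eigenvalue as the cap only if it is a cap up to a null set; see for example \cite{AKN}.
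\item[(FH)] $\beta_m(S)\ge2(1-S)$ for $\frac14\le S<1$, and $\beta_m(S)\ge\frac12\log\frac1{4S}+\frac32$ for $S\le\frac14$ \cite[Theorem 3]{FH}. By convexity of the second bound, $\beta_m(S)\ge2(1-S)$ for all $S$.
\end{itemize}
The last inequality is strict for $S\neq\frac12$. Indeed, let $\Gamma\subset\R^m$ be the cone over the cap. The cone $\Gamma\times\R$ has the same relative measure, and it carries a positive harmonic function of the same degree $\beta_m(S)$ that vanishes on its boundary. Its cross-section is not a cap, so $\beta_m(S)>\beta_{m+1}(S)\ge2(1-S)$ by (FK) and (FH).

Put $\beta=\min\{2,\beta_{n+2}\}$ and $\beta(0)=2$. The second part of the next lemma is needed only for the endpoints in Theorem \ref{main}.

\begin{lemma}\label{gain}
Let $\theta$ be a function on an interval, with values in $[0,1)$ and Lipschitz constant $n$. Suppose that $\delta'\ge0$ and $\int_I\theta\le(\Theta+\delta')|I|+K$ for all subintervals $I$. Then
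\begin{equation}\label{thetastar}
\int_I\beta(\theta)\ge2(1-\Theta_*-\delta')|I|-K_*
\end{equation}
with $\Theta_*=\Theta$ and $K_*=2K$. If $\Theta>\frac12$, there are $a>0$, $\Theta_*\in[\frac12,\Theta)$ and $K_*$, depending only on $n,\Theta,K$, such that \eqref{thetastar} holds whenever $\delta'\le a$.
\end{lemma}

\begin{proof}
The first assertion is (FH). For the second, choose $a$ with $J=[\Theta-3a,\Theta+3a]\subset(\frac12,1)$, and let $b>0$ be the minimum of $\beta(S)-2(1-S)$ on $J$. Put $T=(K+1)/a$. Since $\beta\ge0$, we may assume that $I$ consists of $k$ consecutive intervals of length $T$.

Suppose that $\theta\le\Theta-a$ throughout exactly $l$ of them. The others form at most $l+1$ runs, so
\[
\int_I\theta\le(\Theta+\delta')kT-laT+(l+1)K=(\Theta+\delta')kT+K-l .
\]
On each of the other $k-l$ intervals, $\theta$ exceeds $\Theta-a$ somewhere and has mean at most $\Theta+2a$. So it takes a value in $[\Theta-a,\Theta+2a]$, and it stays in $J$ on a subinterval of length $a/n$. Therefore
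\[
\int_I\beta(\theta)\ge2(1-\Theta-\delta')kT-2K+2l+(k-l)\,ab/n .
\]
The last two terms add up to at least $k\min\{2,ab/n\}$.
\end{proof}

In what follows, $\Theta_*$ is either of the two numbers in Lemma \ref{gain}. With the second choice, $\delta$ is also assumed small in terms of $a$.

The next lemma is the Alt--Caffarelli--Friedman computation \cite{ACF}, carried out with two extra variables. They turn the density in balls into a density on spheres.

\begin{lemma}\label{Hardy}
Let $w\in W^{1,2}(B_{1/4})$ vanish a.e.\ outside a measurable set $D$. Let $0<\rho<\frac18$ and $0<\eps\le\frac12$, and suppose that $\theta(s)=|D\cap B_s|/|B_s|<1$ for $\rho\le s\le1$. Let $\chi$ be $1$ on $[0,\frac18]$, $0$ on $[\frac14,\infty)$, and linear in between. Put
\[
\eta(s)=\exp\Big(2(1-\eps)\int_s^1\beta(\theta(r))\frac{dr}r\Big),\qquad Z(s)=s^{-n}\eta(s)\chi(s)\qquad(\rho\le s\le1),
\]
with $Z=Z(\rho)$ on $[0,\rho]$ and $Z=0$ beyond $1$. Let $\zeta(y)=\int_{|y|}^\infty Z(s)s\,ds$. Then
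\[
\int\nabla w\cdot\nabla(w\zeta)\ge\eps\int|\nabla w|^2\zeta-C\int_{B_{1/4}}(|\nabla w|^2+w^2).
\]
\end{lemma}

\begin{proof}
Let $W(y,y')=w(y)$ for $(y,y')\in\R^n\times\R^2$, and regard $Z$ as a radial function on $\R^{n+2}$. Then $\int_{\R^2}Z\,dy'=2\pi\zeta(y)$. So it suffices to prove the inequality for $W$ and $Z$ on $\R^{n+2}$. On the ball of radius $\rho$ the integrand on the left equals $|\nabla W|^2Z$. Outside this ball we use the coordinates $t=\log s$ and $\mathbb S=\mathbb S^{n+1}$. There the left side is
\[
\iint\Big[(W_t^2+|\nabla_{\mathbb S}W|^2)\eta\chi+WW_t\big((\eta\chi)_t-n\eta\chi\big)\Big]
\ge\iint\Big[(W_t^2+|\nabla_{\mathbb S}W|^2)\eta\chi+\Big(WW_t+\frac n2W^2\Big)(\eta\chi)_t\Big].
\]
We integrated by parts in $t$ and dropped a nonnegative boundary term at $t=\log\rho$. Now $(\eta\chi)_t=-2(1-\eps)\beta\eta\chi+\eta\chi_t$, where $\beta=\beta(\theta(s))$. The part with $\chi_t$ gives the last term of the assertion.

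The projection onto $\R^n$ carries normalized surface measure on the sphere of radius $s$ in $\R^{n+2}$ to normalized Lebesgue measure on $B_s$. So on almost every such sphere, $W$ vanishes outside a set of relative measure $\theta(s)$. By (FK),
\[
\int_{\mathbb S}2\beta\Big(WW_t+\frac n2W^2\Big)\le\int_{\mathbb S}\big(W_t^2+\beta(\beta+n)W^2\big)\le\int_{\mathbb S}\big(W_t^2+|\nabla_{\mathbb S}W|^2\big).
\]
The lemma follows.
\end{proof}

\begin{proposition}\label{decay}
There is $C_1$ such that the following holds with $\alpha=2(1-\Theta_*)-C_1\delta$. If $v$ is a solution in a cell $E$ centered on $\partial\Omega$, then $\Phi(\rho E)\le C_*\rho^{\alpha-1}\Phi(E)$ for all dyadic $\rho\le1$.
\end{proposition}

\begin{proof}
Normalize $E$. Let $\rho=2^{-J}$, where we may assume $J\ge4$. Write $E_j=2^{-j}E$, $A_j=A_{E_j}$, $m_j=(\det A_j)^{1/n}$ and $D_j=\int_{E_j}|g|^2$.

\emph{Step 1: a change of variables that makes all the $E_j$ round.} Put $T_0=I$, $P_j=(T_j^{-1}\hat A_{j+1}T_j^{-t})^{1/2}$ and $T_{j+1}=T_jP_j$. Then $T_jT_j^t=\hat A_j$ and $|\log P_j|\le\delta$. For $0\le j<J$ and $0\le\lambda\le1$ define
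\[
T(2^{-j-\lambda})=T_jP_j^\lambda,\qquad m(2^{-j-\lambda})=m_j^{1-\lambda}m_{j+1}^\lambda ,
\]
and let $T$ and $m$ be constant on $[0,\rho]$. Then $|sT^{-1}T'|+|sm'/m|\le C\delta$. So the ellipsoids $T(s)B_s$ increase strictly with $s$, and $\Psi(y)=T(|y|)y$ is a bi-Lipschitz map of $B_1$ onto itself with $\Psi(B_{2^{-j}})=E_j$. Let $\Sigma_j=B_{2^{-j}}\setminus B_{2^{-j-1}}$ for $j<J$, and $\Sigma_J=B_\rho$. On $\Sigma_j$ we have $D\Psi=T_j(I+O(\delta))$, and $\det D\Psi=1+O(\delta)$.

Let $\theta(s)$ be the density of $D=\Psi^{-1}(\Omega)$ in $B_s$. For $\rho\le s\le1$ it differs by at most $C\delta$ from the density of $\Omega$ in $sE$. Hence $\theta\le1-\kappa/2$ by \eqref{kappa}. As a function of $\log s$, it satisfies the hypotheses of Lemma \ref{gain} with $\delta'=C\delta$.

The function $w=v\circ\Psi$ satisfies $\dv[m(|y|)\,b\nabla w]=0$ in $D$, where
\[
b=m^{-1}(\det D\Psi)\,D\Psi^{-1}(\A\circ\Psi)D\Psi^{-t},\qquad b\nabla w\cdot\nabla w=m^{-1}(\det D\Psi)\,|g|^2\circ\Psi .
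\]
On $\Sigma_j$ we have $d(b,I)\le d(\A\circ\Psi,A_j)+C\delta$. For $2\le j\le J$, Lemma \ref{Gehring}, \eqref{SP} and \eqref{Hol} bound the $L^{2+\eps_0}$ averages over $E_j$ of $g$ and of $v/\tau_{E_j}$ by $C\Phi(E_{j-2})$. Here $\tau_{E_j}=2^{-j}m_j^{-1/2}$. So H\"older's inequality and \eqref{int} give
\begin{equation}\label{shell}
\int_{\Sigma_j}\big(|b-I|+\delta|b|+\delta\big)\big(|\nabla w|^2+4^jw^2\big)\le C\delta\,m_j^{-1}D_{j-2}.
\end{equation}
Lemma \ref{Gehring} also gives $D_j\le C2^{-cj}D_0$, while $m_j^{-1}\le e^{j\delta}$. Dividing \eqref{shell} by $\delta$ and summing, we get
\begin{equation}\label{top}
\int_{B_{1/4}}(|\nabla w|^2+w^2)\le CD_0 .
\end{equation}

\emph{Step 2: the weighted energy estimate.} Let $\eta$ and $\zeta$ be as in Lemma \ref{Hardy}, with $\eps\le\frac12$ to be chosen. Put $\zeta_j=2^{j(n-2)}\eta(2^{-j})/m_j$. Since $\kappa\le\beta(\theta)\le2$, we have
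\[
\zeta+2^{-j}|\nabla\zeta|\le Cm_j\zeta_j\ \text{ on }\Sigma_j,\qquad \zeta\ge cm_j\zeta_j\ \text{ on }\Sigma_j\text{ if }j\ge3 .
\]
For the same reason $\zeta_{j+1}\le C\zeta_j$, and $\zeta_j\le2^{-\kappa(k-j)/2}\zeta_k$ for $j\le k\le J$. Let
\[
X=\int\zeta\,b\nabla w\cdot\nabla w,\qquad Y=\sum_{j=2}^J\zeta_jD_{j-2}.
\]
Write $D_{j-2}=\sum_{k\ge j-2}\int_{\Psi(\Sigma_k)}|g|^2$ and sum first in $j$. This gives
\[
Y\le C\sum_{k=0}^J\zeta_k\int_{\Psi(\Sigma_k)}|g|^2\le C(X+D_0).
\]
Test the equation of $w$ with $w\zeta/m$. We obtain $\int b\nabla w\cdot\nabla(w\zeta)=\int w\zeta\,b\nabla w\cdot\nabla\log m$. By \eqref{shell},
\[
\Big|\int\nabla w\cdot\nabla(w\zeta)\Big|\le C\delta Y,\qquad \int|\nabla w|^2\zeta\ge X-C\delta Y .
\]
Lemma \ref{Hardy} and \eqref{top} now give $\eps X\le C\delta X+CD_0$, with $C$ independent of $\eps$. Choosing $\eps=2C\delta$, we find
\[
\zeta_JD_J\le CX\le C\delta^{-1}D_0 .
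\]
By Lemma \ref{gain}, $\zeta_J\ge C_*^{-1}\rho^{\,2-n-4(1-\Theta_*)+C\delta}$. Since $|E_J|=\rho^n|E_0|$, the proposition follows.
\end{proof}

\subsection{The reverse H\"older inequality up to the boundary}

\begin{proposition}\label{RH}
There is $C_2$ such that the following holds for all $2\le q<\infty$ with $q'\ge2\Theta_*+C_2\delta$. If $v$ is a solution in a cell $512E$, then
\[
\wei g_{q,E}\le C_*\wei g_{\sigma_1,512E}.
\]
\end{proposition}

\begin{proof}
Take $C_2>C_1+1$ so large that the hypothesis forces $q\le c/\delta$. Since $1-\alpha+\delta<q'-1=1/(q-1)$, we have $(1-\alpha)(q-1)<1-\delta$. That is,
\begin{equation}\label{exp}
(\alpha-1)(q-2)+\alpha-\delta>0 ,
\end{equation}
and in particular $\alpha>\delta$. Normalize $E$. By \eqref{wRH}, it suffices to show that $\Phi(64E)\le1$ implies $\wei g_{q,E}\le C_*$.

For $y\in\Omega\cap4E$, let $r_y$ be the largest dyadic $r\le2^{-6}$ with $E_{64r}(y)\subset\Omega$. Suppose that $r_y<2^{-6}$. Then $E_{128r_y}(y)$ contains a point $z\in\partial\Omega\cap16E$, and
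\[
E_{512r_y}(y)\subset E_{2048r_y}(z)\subset E_{16}(z)\subset64E.
\]
By Proposition \ref{decay}, $\Phi(E_{512r_y}(y))\le C_*r_y^{\alpha-1}$. Hence
\begin{equation}\label{Whit}
\Phi(E_{64r_y}(y))\le C_*r_y^{\alpha-1}.
\end{equation}
This bound is trivial if $r_y=2^{-6}$.

\emph{A pointwise bound.} Let $r_y<2^{-6}$. Lemma \ref{geom} gives $\tau_{E_s(y)}\le Cs^{1-\delta}$ for $s\le1$. The second inequality in \eqref{SP}, applied to $E_{128r_y}(y)$, therefore gives $|\wei v_{E_{r_y}(y)}|\le C_*r_y^{\alpha-\delta}$. Proposition \ref{interior} with exponent $2n$ gives $\Phi(E_s(y))\le C_*(r_y/s)^{1/2}r_y^{\alpha-1}$ for dyadic $s\le r_y$. By the first inequality in \eqref{SP},
\[
\big|\wei v_{E_{s/2}(y)}-\wei v_{E_s(y)}\big|\le C_*s^{1/2-\delta}r_y^{\alpha-1/2}.
\]
Summing over $s$, we obtain
\begin{equation}\label{sup}
|v(y)|\le C_*r_y^{\alpha-\delta}\qquad\text{for a.e. }y\in\Omega\cap4E\text{ with }r_y<2^{-6}.
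\end{equation}

\emph{The energy of a layer.} Let $\chi\in C_0^\infty(8E)$ be a cut-off function equal to $1$ on $4E$. Testing with $\chi\max\{-t,\min\{v,t\}\}$, we get
\begin{equation}\label{trunc}
\int_{4E\cap\{|v|<t\}}|g|^2\le t\int|\M\nabla\chi|\,|g|\le Ct\qquad(t>0).
\end{equation}
For dyadic $r\le2^{-6}$, take a standard cover $\{E_i\}$ of radius $r$ of the set $\{y\in\Omega\cap E:r_y=r\}$. Let $U_r=\bigcup_i64E_i\subset\Omega\cap4E$. Suppose that $r\le2^{-9}$ and $y\in64E_i$. Then $E_{512r}(y)\supset128E_i$ is not contained in $\Omega$, so $r_y\le4r$. By \eqref{sup}, $|v|\le C_*r^{\alpha-\delta}$ a.e.\ on $U_r$. Then \eqref{trunc} gives
\[
\int_{U_r}|g|^2\le C_*r^{\alpha-\delta}.
\]
This bound is trivial for $r>2^{-9}$.

Finally, Proposition \ref{interior}, \eqref{Whit} and the bounded overlap give
\[
\sum_i\int_{E_i}|g|^q\le C_*\sum_i|E_i|\,\Phi(64E_i)^q\le C_*r^{(\alpha-1)(q-2)}\int_{U_r}|g|^2\le C_*r^{(\alpha-1)(q-2)+\alpha-\delta}.
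\]
By \eqref{exp}, we can sum over all dyadic $r$.
\end{proof}

\subsection{Level set estimates and proof of the global $W^{1,p}$-regularity estimates}

\begin{proof}[Proof of Theorem \ref{main}]
If $\min\{p,p'\}>2\Theta$, take $\Theta_*=\Theta$. Otherwise $\Theta>\frac12$, and we take $\Theta_*<\Theta$ from Lemma \ref{gain}. In both cases $\gamma=\min\{p,p'\}-2\Theta_*$ is positive. Let $\delta=c\gamma$ with $c$ small; in the second case decrease $\delta$ further, as Lemma \ref{gain} requires. Define $p_0$ and $q$ by
\[
p_0'=2\Theta_*+\gamma/2,\qquad q'=2\Theta_*+\gamma/4 .
\]
Then $p_0'\le p\le p_0\le4/\gamma$, and Proposition \ref{RH} applies to $q$. Choose exponents $2<p_1<p_0<q_1<q$ such that $\frac12-\frac1{p_1}$ and $\frac1{q_1}-\frac1q$ are at least $\gamma/32$. If $c$ is small, \eqref{int} covers all the exponents that arise from H\"older's inequality below. Write $\sigma=\sigma_2$.

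\emph{Step 1: local splitting.} Let $f=\M^{-1}\F$ satisfy $\omega f\in L^{p_0}(\Omega)$, so that $f\in L^2(\Omega)$. Let $u\in H$ be the solution given by the Riesz representation theorem. Then $\M\nabla u=\mathcal Pf$, where $\mathcal P$ is the orthogonal projection of $L^2(\Omega)^n$ onto $\M\nabla H$. Put $G=\omega|\mathcal Pf|$ and $h=\omega|f|$, both extended by zero.

Let $E^*=512E$ be a cell. Write $\mathcal Pf=g_1+g_2$ with $g_2=\mathcal P(f\chi_{E^*})$. Then $g_1=\M\nabla v$ for a solution $v$ in $E^*$, and $\|g_2\|_{L^2}\le\|f\|_{L^2(E^*)}$. By \eqref{int} and Proposition \ref{RH},
\begin{equation}\label{split}
\begin{aligned}
\wei{\omega g_2}_{\sigma,E^*}&\le C\omega_{E^*}\wei f_{2,E^*}\le C\wei h_{p_1,E^*},\\
\wei{\omega g_1}_{q_1,E}&\le C_*\omega_{E^*}\wei{g_1}_{\sigma_1,E^*}\le C_*\wei{\omega g_1}_{\sigma,E^*}\le C_*\big(\wei G_{\sigma,E^*}+\wei h_{p_1,E^*}\big).
\end{aligned}
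\end{equation}

\emph{Step 2: level sets.} Let $0<\eps<1\le N$, and put $\Xi(E)=\wei G_{\sigma,E}+\eps^{-1}\wei h_{p_1,E}$. On cells of radius at least $2^{-13}$ we have $\Xi\le\lambda_0$, where $\lambda_0=C(\|G\|_\sigma+\eps^{-1}\|h\|_{p_1})$. Let $\lambda>\lambda_0$. Almost every $y$ with $G(y)>\lambda$ is the center of a largest cell with $\Xi>\lambda$. Let $\{E_i\}$ be a Vitali subfamily of these cells. Then $\Xi(2048E_i)\le\lambda$.

Use the splitting of Step 1 with $E=4E_i$. Where $G>N\lambda$, we have
\[
G^\sigma\le C_*|\omega g_2|^\sigma+C_*(N\lambda)^{\sigma-q_1}|\omega g_1|^{q_1}.
\]
So \eqref{split} gives $\int_{4E_i\cap\{G>N\lambda\}}G^\sigma\le C_*(\eps^\sigma+N^{\sigma-q_1})\lambda^\sigma|E_i|$. Since $\Xi(E_i)>\lambda$,
\[
|E_i|\le C_*\lambda^{-\sigma}\int_{E_i\cap\{G>\lambda/4\}}G^\sigma+C_*(\eps\lambda)^{-p_1}\int_{E_i\cap\{h>\eps\lambda/4\}}h^{p_1}.
\]
Sum over $i$, multiply by $\lambda^{p_0-\sigma-1}$, and integrate over $(\lambda_0,t)$. The finite quantity
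\[
I(t)=\int_0^t\lambda^{p_0-\sigma-1}\int_{\{G>\lambda\}}G^\sigma\,dx\,d\lambda
\]
then satisfies
\[
I(Nt)\le I(N\lambda_0)+C_*N^{p_0-\sigma}(\eps^\sigma+N^{\sigma-q_1})\big(I(t)+\eps^{-p_0}\|h\|_{p_0}^{p_0}\big).
\]
Choose first $N$ and then $\eps$ so that the coefficient of $I(t)$ is at most $\frac12$. Absorbing this term and letting $t\to\infty$, we obtain
\[
\|G\|_{p_0}\le C_*\big(\|G\|_\sigma+\|h\|_{p_1}+\|h\|_{p_0}\big).
\]
A standard cover of $\overline\Omega$ of radius $\frac14$ has at most $CV$ cells. Intersecting cells of this cover have comparable $\omega_E$, and $\Omega$ is connected. So we may multiply $\omega$ by a constant and assume, by \eqref{int}, that $\|\omega^{\pm1}\|_{L^{c/\delta}(\Omega)}\le C(n,\kappa,V)$. Then H\"older's inequality and $\|\mathcal Pf\|_2\le\|f\|_2$ bound the right side by a multiple of $\|h\|_{p_0}$.

\emph{Step 3: conclusion.} We have shown that $\omega\mathcal P\omega^{-1}$ is bounded on $L^{p_0}$. The weight $\omega^{-1}$ is also admissible, and $\mathcal P$ is self-adjoint. So $\omega\mathcal P\omega^{-1}$ is bounded on $L^{p_0'}$, and on $L^p$ by the Riesz--Thorin theorem. If $\omega f$ is bounded, Lemma \ref{HW} shows that $u\in W_0^{1,p}(\Omega,\omega\M)$, and \eqref{est} holds. Existence and \eqref{est} for general data follow by approximation.

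For uniqueness, let $u\in W_0^{1,p}(\Omega,\omega\M)$ solve \eqref{eq} with $\F=0$, and put $g=\M\nabla u$. By the existence part for $p'$ and $\omega^{-1}$, there is a solution $\varphi\in W_0^{1,p'}(\Omega,\omega^{-1}\M)$ with datum $\omega^p|g|^{p-2}\M g$. By density, each of $u$ and $\varphi$ is a test function for the equation of the other. Hence $\int\omega^p|g|^p=\int\A\nabla\varphi\cdot\nabla u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here constants depend on $n$ and $\Lambda$. For a ball $B$, let $P_B=\wei\A_B$ or $P_B=\exp\wei{\log\A}_B$, according to which inequality is assumed in (i). The ratio of the extreme eigenvalues of $P_B$ is at most $\Lambda^{-2}$. In the second case this holds because the difference of the extreme eigenvalues is a convex function of a symmetric matrix.

In general $\min\{1,d(\A,P)\}\le2|P^{-1}|\,|\A-P|$. In the first case $|P_B^{-1}|\le(\Lambda\wei\mu_B)^{-1}$. In the second case $|\A-P_B|\le e|P_B|\,|\log\A-\log P_B|$ wherever the last factor is at most $1$. So in both cases
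\[
\fint_B\min\{1,d(\A,P_B)\}\le C\eps ,
\]
and by continuity the center of $B$ may lie in $\overline\Omega$.

Put $A_{x,r}=P_{B_r(x)}$ and $R=\Lambda R_0/4$. Then $E_r(x)\subset B_{r/\Lambda}(x)$. In the situation of \eqref{g2}, the sets $B_r(x)$, $B_s(y)$ and $E_r(x)$ lie in $B=B_{3r/\Lambda}(x)$, and their measures are comparable to $|B|$. Hence $A_{x,r}$ and $A_{y,s}$ are within distance $C\eps$ of $P_B$, and we have a $(C\eps,R)$-gauge. By (ii) and the central symmetry of ellipsoids, $|\Omega\cap E_r(z)|\le(\frac12+C\eps)|E_r(z)|$ for $z\in\partial\Omega$.

If $c$ is small, Theorem \ref{main} applies with $\Theta=\frac12+\frac1{4p^*}\le\frac58$ and $K=0$, since $\min\{p,p'\}-2\Theta\ge1/(2p^*)$. Take $\omega=(\det\A)^{(t-1/2)/n}$. Then $|\omega\M\xi|\approx\mu^t|\xi|$ and $|\omega\M^{-1}\xi|\approx\mu^{t-1}|\xi|$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{sharp}}

By duality, as in Section \ref{S22}(ii), it suffices to treat $p>2\Theta/(2\Theta-1)$. Choose $\alpha\in(2(1-\Theta),1)$ with
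\begin{equation}\label{choice}
p(1-\alpha)>2-\alpha .
\end{equation}
We first work in $\R^2=\mathbb C$. Constants below do not depend on the integers $N$ and $k$.

\emph{The domain.} Let $N$ be large, let $\rho=N^{-1/\alpha}$, and let $z_1,\dots,z_N$ be the $N$-th roots of $2$. Since $N\rho\to0$, the closed discs $\overline{B_{3\rho}(z_j)}$ are pairwise disjoint and lie in $B_2\setminus\overline{B_1}$. Let $\Gamma\subset B_2$ be the compact set with
\[
\Gamma=\overline{B_1}\cup\bigcup_{j=1}^N(z_j+\rho\Gamma),
\]
and let $\Omega_2=B_4\setminus\Gamma$. The set $\Gamma$ contains $N^k$ copies $z+\rho^k\Gamma$ of generation $k$. We call $\overline{B_{\rho^k}(z)}$ the core of such a copy. The set $\Omega_2$ is connected, being an increasing union of sets obtained from $B_4$ by deleting finitely many disjoint closed discs.

\emph{The density.} Let $x\in\Gamma$ and $k\ge0$. Either $x$ lies in a copy of generation $k$, and then it is within distance $C\rho^k/N$ of the core of that copy, or it lies in a larger core. In both cases, for $s\le\rho^k$,
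\[
\frac{|\Omega_2\cap B_s(x)|}{|B_s|}\le\frac12+\frac{Cs}{\rho^k}+\frac{C\rho^k}{Ns}.
\]
We use this bound for $s>\rho^k/N$, and the bound $1$ for smaller $s$. For large $N$,
\[
\int_{\rho^{k+1}}^{\rho^k}\frac{|\Omega_2\cap B_s(x)|}{|B_s|}\frac{ds}s\le\frac12\log N+\log\frac1{N\rho}+C=\Big(1-\frac\alpha2\Big)\log\frac1\rho+C\le\Theta\log\frac1\rho .
\]
At points of $\partial B_4$ the density is at most $\frac12$. So \eqref{dens} holds with $R=1$ and $K=2\log(1/\rho)$.

\emph{A barrier.} Put $L=\log\big(3\cdot2^{1/N}/(5N\rho)\big)\approx\log N$, and
\[
b(z)=\log|z|-\frac{\log2}{NL}\,\log\Big|\frac{2z^N-1}{z^N-2}\Big| .
\]
This function is harmonic for $|z|>1$, $z\neq z_j$. It vanishes on $|z|=1$ and is at most $\log3$ on $|z|=3$. For $2\rho\le|z-z_j|\le3\rho$, Taylor's formula gives
\[
b(z)=\frac{\log2}{NL}\Big(\log\frac{2|z-z_j|}{5\rho}+O(N\rho L)\Big),
\]
and $N\rho L\to0$. So for large $N$, we have $b<0$ on $|z-z_j|=2\rho$ and $b\ge c/(N\log N)$ on $|z-z_j|=3\rho$.

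\emph{The solution.} Let $u\in W_0^{1,2}(\Omega_2)$ solve $\Delta u=-1$. It is bounded, positive and superharmonic in $\Omega_2$. Let $m_k>0$ be its minimum on the circles $\partial B_{3\rho^k}(z)$ around the copies $z+\rho^k\Gamma$ of generation $k$. Rescale such a copy to $\Gamma$. The minimum principle in $B_3\setminus\big(\overline{B_1}\cup\bigcup_j\overline{B_{2\rho}(z_j)}\big)$ gives $u\ge m_kb/\log3$ there. Hence $m_{k+1}\ge c\,m_k/(N\log N)$.

Since $u$ vanishes on the cores, integration along radii gives $\int_{B_{3\rho^k}(z)}|\nabla u|^p\ge c\,m_k^p\rho^{k(2-p)}$. The $N^k$ discs of generation $k$ are disjoint. Therefore
\[
\int_{\Omega_2}|\nabla u|^p\ge c\,m_0^p\Big(\frac{c^p\,N^{1-p+(p-2)/\alpha}}{(\log N)^p}\Big)^k\qquad\text{for all }k .
\]
By \eqref{choice}, the exponent of $N$ is positive. For large $N$ the right side tends to infinity with $k$, so $\nabla u\notin L^p(\Omega_2)$.

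\emph{Higher dimensions.} Let $\Omega=\Omega_2\times(-1,1)^{n-2}$. At a point of $\partial\Omega_2\times\R^{n-2}$, the density of $\Omega_2\times\R^{n-2}$ in a ball of radius $s$ is an average of the planar densities at the radii $\lambda s$, $0<\lambda<1$, against a probability measure independent of $s$. At the remaining boundary points the density of $\Omega$ is at most $\frac12$. So \eqref{dens} holds with the same $\Theta$ and $K$.

For a nonzero $\chi\in C_0^\infty((-1,1)^{n-2})$, the function $u(x_1,x_2)\chi(x_3,\dots,x_n)$ belongs to $W_0^{1,2}(\Omega)$, and its gradient is not in $L^p(\Omega)$. Its Laplacian in $\Omega$ is bounded. Integrating in $x_1$, we write this Laplacian as the divergence of a bounded field $\F$. \qed

\end{document}
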